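\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting left orders]
{A short proof that a group has finitely many or uncountably many left orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Linnell's theorem that the set of left
orders of a group is never countably infinite. The proof uses no
topology, and the only result it quotes is H\"older's theorem on
Archimedean groups.
\end{abstract}

\keywords{left-ordered group, convex subgroup, ping-pong}
\subjclass[2020]{Primary: 20F60; Secondary: 06F15}
\maketitle

\section{Introduction}

A \emph{left order} on a group $G$ is a total order $<$ such that
$x<y$ implies $gx<gy$ for all $g,x,y\in G$. It is determined by its
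\emph{positive cone} $\{x \mid x>1\}$, and the positive cones are
exactly the subsemigroups of $G\setminus\{1\}$ containing one of
$x,x^{-1}$ for each $x\ne1$. We write $\mathcal O_G$ for the set of
left orders on $G$, and $\mathbb N=\{1,2,\dots\}$.

Problem 16.51 of the Kourovka Notebook \cite{Kourovka} asks whether
$\mathcal O_G$ can be countably infinite. Zenkov \cite{Zenkov} showed
that this is impossible when $G$ is locally indicable, and Linnell
\cite{Linnell} showed that it is impossible for every group. We shall
prove Linnell's theorem in the following form.

\begin{Thm}\label{Tmain}
If a group has fewer than $2^{\aleph_0}$ left orders, then it has only
finitely many.
\end{Thm}

Linnell takes derived sets of the compact space $\mathcal O_G$ to find
one order with finitely many conjugates. Results of Rhemtulla and
Rolfsen \cite{RR} then show that $G$ is locally indicable, and Zenkov's
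theorem applies. Clay \cite{Clay} replaces the derived sets by a
minimal invariant set and finishes in the same way. Navas \cite{Navas},
for countable groups, and Navas and Rivas \cite{NR}, in general, reach
the locally indicable case through the theory of the Conradian soul.
That case is itself a substantial part of the work. Its standard proof
\cite[Chapter 10]{CR} combines Conrad's structure theory \cite{Conrad}
with Tararin's classification of the groups with finitely many left
orders \cite[Theorem 5.2.1]{KM}, and produces uncountably many orders
for each way in which a group can fail to be on Tararin's list.

Our proof needs neither the reduction nor the theorems of Zenkov and
Tararin. Suppose that $G\neq1$ and $0<|\mathcal O_G|<2^{\aleph_0}$. A
direct ping-pong construction (Lemma \ref{Lpingpong}) shows that
\emph{every} left order of $G$ satisfies Conrad's condition, and it
follows that every left order is compatible with a nonzero
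homomorphism $G\to\mathbb R$. Any two such homomorphisms are
proportional, so they have a common kernel $K$. Hence
$|\mathcal O_G|=2|\mathcal O_K|$, and an induction ends the proof.

Several ingredients are known. Lemmas \ref{Lextend}, \ref{Lflip} and
\ref{Lslopes} are standard constructions; see \cite{CR,DNR}. The idea
that a failure of Conrad's condition produces ping-pong dynamics is
taken from the crossings of \cite{Navas} and \cite[Theorem 1.4]{NR},
which are used there to approximate orders by their conjugates. Given
Lemmas \ref{Lflip} and \ref{Lpingpong}, Proposition \ref{Pcharacter} is
a case of Conrad's theorem \cite[Theorem 4.1]{Conrad}; we include a
short proof, similar in outline to that in \cite[\S1.2]{NR}. The
recursion $|\mathcal O_G|=2|\mathcal O_K|$ is familiar from proofs of
Tararin's theorem, such as \cite[\S6]{Matsumoto}. What we add is the
explicit count in Lemma \ref{Lpingpong}, and the observation that,
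applied to all orders at once, it gives this recursion without any
analysis of the structure of $G$.

\section{Preliminaries}

The one result we quote is H\"older's theorem \cite{Holder} (see also
\cite[Chapter 2]{CR}): \emph{let $A$ be a group with a total order
invariant under left and right multiplication, and suppose that for all
$a,b\in A$ with $a>1$ there is $n\in\mathbb N$ with $a^n>b$. Then $A$
embeds in $(\mathbb R,+)$ as an ordered group.}

Throughout this section $G$ is a group with a left order $<$. A
subgroup $C$ is \emph{convex} if it is an interval; equivalently, if
$1<x<c\in C$ implies $x\in C$. The convex subgroups form a chain under
inclusion, and any intersection of them is convex. If $C$ is convex and
$z\notin C$, then $z$ lies above all of $C$ or below all of $C$. The
whole double coset $CzC$ lies on the same side, because left
multiplication by $C$ preserves each side and left cosets of $C$ are
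intervals.

\begin{Lem}\label{Lextend}
Let $G$ act by order-preserving permutations on a totally ordered set,
and let $\omega$ be a point of that set. Each left order on the
stabilizer of $\omega$ extends uniquely to a left order on $G$ in which
$x$ is positive whenever $x\omega>\omega$.
\end{Lem}

\begin{proof}
If $Q$ is the given positive cone, then $Q\cup\{x\mid x\omega>\omega\}$
is a positive cone of $G$, and it is the only possible choice.
\end{proof}

We use two actions. First, $G$ acts by left multiplication on its
\emph{initial segments} (downward closed subsets), which are totally
ordered by inclusion. Second, a homomorphism
$\varphi\colon G\to\mathbb R$ gives an action on $\mathbb R$ by
translations. Call a left order \emph{compatible} with $\varphi$ if $x$
is positive whenever $\varphi(x)>0$. By Lemma \ref{Lextend}, the left
orders of $G$ compatible with $\varphi$ correspond bijectively to the
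left orders of $\ker\varphi$.

Each of the next three lemmas constructs a continuum of left orders.

\begin{Lem}\label{Lflip}
If there are infinitely many convex subgroups, then
$|\mathcal O_G|\ge2^{\aleph_0}$.
\end{Lem}

\begin{proof}
For $x\ne1$ let $C(x)$ be the least convex subgroup containing $x$.
Every nontrivial convex subgroup is a union of such subgroups, so there
are infinitely many of them. Given any set $\mathcal A$ of them, put
\[
P_{\mathcal A}=\{x>1\mid C(x)\notin\mathcal A\}\cup
\{x<1\mid C(x)\in\mathcal A\}.
\]
This contains exactly one of $x,x^{-1}$ for each $x\neq1$. Let
$x,y\in P_{\mathcal A}$. If $C(x)=C(y)$, then $x$ and $y$ have the same
sign, so $x$ lies between $1$ and $xy$. Thus $xy$ has the sign of $x$,
and $C(xy)=C(x)$. Otherwise let $C$ be the smaller of $C(x),C(y)$, and
let $z$ be whichever of $x,y$ is not in $C$. Then $xy\in CzC$ has the
sign of $z$ and lies outside $C$. So $C(xy)$ contains $C$, hence $z$,
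and $C(xy)=C(z)$. In both cases $xy\in P_{\mathcal A}$. The sets
$P_{\mathcal A}$ are therefore positive cones, and they are pairwise
distinct.
\end{proof}

\begin{Lem}\label{Lslopes}
If there are two $\mathbb R$-linearly independent homomorphisms
$\varphi,\psi\colon G\to\mathbb R$, then
$|\mathcal O_G|\ge2^{\aleph_0}$.
\end{Lem}

\begin{proof}
For each $s\in\mathbb R$ choose a left order $<_s$ compatible with
$\varphi+s\psi$. If $s\ne t$, then the image of
$(\varphi+s\psi,\varphi+t\psi)\colon G\to\mathbb R^2$ spans
$\mathbb R^2$. It therefore contains a lattice and meets every open
quadrant. So some element is positive for $<_s$ and negative for $<_t$.
\end{proof}

The hypothesis of the third lemma is the negation of Conrad's
condition.

\begin{Lem}\label{Lpingpong}
If there are $f,g>1$ with $fg^n<g$ for all $n\in\mathbb N$, then
$|\mathcal O_G|\ge2^{\aleph_0}$.
\end{Lem}

\begin{proof}
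Let $S=\{x\mid x<g^n\text{ for some }n\in\mathbb N\}$. Then $1\in S$,
$gS=S$, and every element of $fS$ is less than $g$, so $fS\subseteq S$.
Hence $S$ contains the monoid $M$ generated by $f$ and $g$, and
\begin{equation}\label{Elex}
fm<g\qquad\text{for all }m\in M.
\end{equation}
For each sequence $w=(w_1,w_2,\dots)$ with terms in $\{f^2,g\}$, the
products $w_1\cdots w_n$ increase with $n$. Define the initial segment
\[
D_w=\{x\mid x<w_1\cdots w_n\text{ for some }n\in\mathbb N\}.
\]
By Lemma \ref{Lextend} there is a left order $<_w$ in which $h$ is
positive if $hD_w\supsetneq D_w$, and so negative if
$hD_w\subsetneq D_w$. We show that these $2^{\aleph_0}$ orders are
distinct.

Let $v$ and $w$ first differ in position $k$, say $v_k=f^2$ and
$w_k=g$. Put $u=w_1\cdots w_{k-1}$ and $h=ufg$. For $n\geq k$ we can
write $v_1\cdots v_n=uf\cdot fm$ with $m\in M$, and this is less than
$uf\cdot g=h$ by \eqref{Elex}. Thus $h\notin D_v$. But $h\in hD_v$
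since $1\in D_v$, so $hD_v\supsetneq D_v$. On the other hand,
\eqref{Elex} gives
\[
hw_1\cdots w_n=u\cdot f(gw_1\cdots w_n)<ug
\]
for all $n$. Thus $ug\notin hD_w$. But $ug=w_1\cdots w_k\in D_w$, so
$hD_w\subsetneq D_w$. Therefore $h$ is positive for $<_v$ and negative
for $<_w$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

\begin{Prop}\label{Pcharacter}
Suppose that $G\ne1$ and $|\mathcal O_G|<2^{\aleph_0}$. Then every left
order on $G$ is compatible with a homomorphism $G\to\mathbb R$ whose
kernel is the largest proper convex subgroup for that order.
\end{Prop}

\begin{proof}
Fix a left order $<$. By Lemma \ref{Lflip} it has a largest proper
convex subgroup $K$. Let $g>1$ lie outside $K$, and put
\[
S=\{x\mid x<g^n\text{ for some }n\in\mathbb N\},\qquad
H=\{x\mid xS=S\}.
\]
Then $H$ is a subgroup containing $g$, and $H\subseteq S$ because
$1\in S$.

We claim that $H$ contains every $x$ with $1<x<g^n$. If not, then
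$xS\subsetneq S$ or $x^{-1}S\subsetneq S$. Taking $f=x$ or
$f=x^{-1}g^n$ respectively, we get $f>1$ with $fS\subsetneq S$. The
initial segment $fS$ then lies below some power $g^m$ with
$m\in\mathbb N$. So $f(g^m)^k<g^m$ for all $k\in\mathbb N$, contrary to
Lemma \ref{Lpingpong}. This proves the claim.

It follows that $H$ is convex. As $g\notin K$, we get $H=G$ and so
$S=G$; that is, the powers $g^n$ ($n\in\mathbb N$) are unbounded above.
The same argument for $g^{-1}$ and the reverse order, which has the
same convex subgroups, shows that the powers $g^{-n}$ are unbounded
below.

Given $y\in G$, choose $m$ with $y>g^{-m}$. Then
$(y^{-1}gy)^n>y^{-1}g^{n-m}$, so the positive powers of $y^{-1}gy$ are
unbounded above. Since $K$ is bounded above by $g$, the element
$y^{-1}gy$ is positive and lies outside $K$. Thus the set of positive
elements outside $K$ is invariant under conjugation. Consequently $K$
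is normal, and the order induced on $G/K$ is invariant on both sides.
Each of its positive elements has unbounded powers, so H\"older's
theorem embeds $G/K$ in $\mathbb R$ as an ordered group. The composite
$G\to G/K\to\mathbb R$ is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $|\mathcal O_G|<2^{\aleph_0}$. We may assume that $G$ has a left
order $<$. By Lemma \ref{Lflip} the number $n$ of its nontrivial convex
subgroups is finite. We prove by induction on $n$ that
$|\mathcal O_G|=2^n$. If $n=0$, then $G=1$ and this is clear.

Let $n\ge1$. Proposition \ref{Pcharacter} gives a nonzero homomorphism
$\varphi\colon G\to\mathbb R$ whose kernel $K$ is the largest proper
convex subgroup for $<$. By the same proposition, every left order on
$G$ is compatible with some nonzero homomorphism to $\mathbb R$, and by
Lemma \ref{Lslopes} that homomorphism is a real multiple of $\varphi$.
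So every left order on $G$ is compatible with exactly one of $\varphi$
and $-\varphi$. Lemma \ref{Lextend} now gives
\[
|\mathcal O_G|=2\,|\mathcal O_K|.
\]
In particular $|\mathcal O_K|<2^{\aleph_0}$. Since $(K,<)$ has $n-1$
nontrivial convex subgroups, $|\mathcal O_K|=2^{n-1}$ by induction, and
hence $|\mathcal O_G|=2^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Clay}
A.~Clay, \emph{Free lattice-ordered groups and the space of left
orderings}, Monatsh. Math. \textbf{167} (2012), 417--430;
arXiv:0909.0273.

\bibitem{CR}
A.~Clay and D.~Rolfsen, \emph{Ordered groups and topology}, Graduate
Studies in Mathematics 176, Amer. Math. Soc., 2016; arXiv:1511.05088.

\bibitem{Conrad}
P.~Conrad, \emph{Right-ordered groups}, Michigan Math. J. \textbf{6}
(1959), 267--275.

\bibitem{DNR}
B.~Deroin, A.~Navas and C.~Rivas, \emph{Groups, orders, and dynamics},
arXiv:1408.5805.

\bibitem{Holder}
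O.~H\"older, \emph{Die Axiome der Quantit\"at und die Lehre vom Mass},
Ber. Verh. S\"achs. Ges. Wiss. Leipzig Math.-Phys. Kl. \textbf{53}
(1901), 1--64.

\bibitem{KM}
V.~M.~Kopytov and N.~Ya.~Medvedev, \emph{Right-ordered groups},
Consultants Bureau, New York, 1996.

\bibitem{Linnell}
P.~A.~Linnell, \emph{The space of left orders of a group is either
finite or uncountable}, Bull. Lond. Math. Soc. \textbf{43} (2011),
200--202; arXiv:0909.2497.

\bibitem{Matsumoto}
S.~Matsumoto, \emph{Dynamics of isolated left orders}, J. Math. Soc.
Japan \textbf{72} (2020), 185--211.

\bibitem{Kourovka}
V.~D.~Mazurov and E.~I.~Khukhro (eds.), \emph{The Kourovka Notebook},
16th ed., Novosibirsk, 2006.

\bibitem{Navas}
A.~Navas, \emph{On the dynamics of (left) orderable groups}, Ann. Inst.
Fourier (Grenoble) \textbf{60} (2010), 1685--1740.

\bibitem{NR}
A.~Navas and C.~Rivas, \emph{A new characterization of Conrad's
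property for group orderings, with applications}, with an appendix by
A.~Clay, Algebr. Geom. Topol. \textbf{9} (2009), 2079--2100;
arXiv:0901.0880.

\bibitem{RR}
A.~Rhemtulla and D.~Rolfsen, \emph{Local indicability in ordered
groups: braids and elementary amenable groups}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 2569--2577.

\bibitem{Zenkov}
A.~V.~Zenkov, \emph{On groups with an infinite set of right orders},
Siberian Math. J. \textbf{38} (1997), 76--77.

\end{thebibliography}

\end{document}
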